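# The Embedding Conjecture and Non-Collapse of the Fine Hierarchy over PH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-collapse property for two refinements of the polynomial hierarchy PH. Unless NP ⊆ coNP/poly, every inclusion in the Boolean hierarchy of NP-partitions yields a stochastic embedding of the defining lattices. Conversely, we construct an oracle relative to which PH is infinite and every stochastic embedding yields an inclusion. Thus the Embedding Conjecture of Kosub and Wagner fails relative to an oracle, and we determine exactly which of its instances hold relative to all oracles. We also prove that the fine hierarchy over PH does not collapse unless PH does.

## 1 Introduction

A hierarchy of complexity classes can rarely be proved outright to be strict, so one usually tries to derive its non-collapse from that of the polynomial hierarchy (PH). The model result is Kadin's theorem [8] on the Boolean hierarchy over NP; see [6] for a survey of its improvements.

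Kosub and Wagner [11] extended the Boolean hierarchy from sets to $k$-partitions. Its levels $\mathrm{NP}(G)$ are indexed by finite labeled lattices, and a monotone label-preserving map $G\to H$ gives $\mathrm{NP}(G)\subseteq\mathrm{NP}(H)$. Their *Embedding Conjecture*, stated in 2000, says that there are no other inclusions if PH is infinite. For $k=2$ this is Kadin's theorem. For $k\ge3$ they proved special cases, notably when the absence of a map is witnessed by a chain or by certain three-element subposets. Kosub [10] showed that no other inclusion holds relative to all oracles, which does not tell whether such an inclusion would collapse PH.

Here we answer the latter question completely for relativizable arguments. The answer is a weaker relation between lattices, which we call stochastic embeddability. If $G$ does not embed stochastically into $H$, then the inclusion implies $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. All the remaining inclusions hold together relative to one oracle that keeps PH infinite. The two relations already differ for $k=3$, so the conjecture is false relative to this oracle. We do not decide the unrelativized conjecture for the pairs on which the relations differ.

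Another refinement of PH is Selivanov's fine hierarchy (FH) of length $\varepsilon_0$ [16, 17, 18]. Kadin's theorem has been extended to some classes that mix different levels of PH, in particular to symmetric differences [16, 17, 20]. To our knowledge, the non-collapse of the whole FH has remained open. We derive it from the non-collapse of PH.

Our method comes from Selivanov's proof [19] that the FH of arithmetical $k$-partitions does not collapse. There a witness is assembled along a labeled tree from instances of the halting problem. The recursion theorem shows that whenever a reduction moves up in its tree, the witness can move up too, and this turns the reduction into a morphism of trees. The proof does not transfer directly to PH, whose levels lack even the reduction property unless PH collapses [4]. We keep the plan but replace the recursion theorem by a pair of distributions on no-instances and yes-instances. These are obtained by the minimax method of [7, 12], and they are indistinguishable in one direction, as in [15]. This suffices for the FH. For lattices it gives only a stochastic morphism, and the oracle shows that relativizable arguments can give no more.

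Sections 2 and 3 contain preliminaries and the definitions of the hierarchies. In Section 4 we prove the non-collapse results. Section 5, the main technical part, constructs the oracle. It may be read independently of the material on the FH.

## 2 Preliminaries

In this section we fix notation and state the known results that we need. Strings are binary, sets of strings are identified with their characteristic functions, and $\bar k=\{0,\dots,k-1\}$. Polynomials have natural coefficients.

### 2.1 Complexity classes and circuits

A *$\Sigma_j$-circuit* is a Boolean circuit preceded by $j$ alternating blocks of quantifiers, the first being existential. The class $\Sigma^p_j/\mathrm{poly}$ consists of the sets with $\Sigma_j$-circuits of polynomial size. The condition "at least $i$ of the given $\Sigma_j$-circuits accept" has a $\Sigma_j$-circuit of polynomially related size: rename the bound variables apart and merge the blocks. By Yap's theorem [21], which relativizes, $\Sigma^p_m\subseteq\Pi^p_m/\mathrm{poly}$ implies $\mathrm{PH}=\Sigma^p_{m+2}$.

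Circuits of bounded depth have negations and AND and OR gates of unbounded fan-in. Their size is the number of gates. A *$\pi$-random restriction* independently leaves each variable free with probability $\pi$ and otherwise gives it a uniform value. The *sensitivity* of $g$ at $\xi$ is the number of coordinates whose flip changes $g(\xi)$.

**Proposition 1.** *In items 1 and 2, let $g$ have a circuit of depth $d$ and size $S$, let $q\ge1$, and let $\pi=(20q)^{-d}$.*

1. *Except with probability at most $S2^{-q}$, a $\pi$-random restriction of $g$ has a decision tree of depth at most $q$.*
2. *The sensitivity of $g$ at a uniform point is at least $8q/\pi$ with probability at most $2S2^{-q}$.*
3. *Let $\mathrm{Sip}_{D,w}$ be the function of $w^D$ variables computed by the complete $w$-ary tree with $D$ alternating layers of OR and AND gates. For every $d$ there are $D$ and $\epsilon>0$ such that, for large $w$, this function has no circuit of depth $d$ and size $2^{w^\epsilon}$.*
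4. *A total Boolean function with a randomized decision tree of depth $q$ and error at most $1/3$ has a deterministic decision tree of depth $O(q^3)$.*

*Proof.* Item 1 is the $d$-fold iteration of Håstad's switching lemma [5] in its decision tree form; see [14, Chapter 4]. Item 3 is from [5], and item 4 is from [13].

Item 2 is a known consequence of item 1 (cf. [1]). Choose a uniform $\xi$, choose the free variables independently, and fix the others according to $\xi$. If $\xi$ has at least $8q/\pi$ sensitive coordinates, then by Chebyshev's inequality more than $q$ of them are free with probability at least $1/2$. In that case the restriction has no tree of depth $q$. ∎

### 2.2 Labeled lattices

A *$k$-poset* is a finite poset $G$ with a labeling $f_G:G\to\bar k$, not necessarily onto. It is a *$k$-lattice* if $G$ is a lattice. We write $G\le_h H$ if there is a monotone label-preserving map $G\to H$.

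**Definition 1.** A *stochastic embedding* of $G$ into $H$ is a family $\{\nu_a\}_{a\in G}$ of probability distributions on $H$ such that:

- $\nu_a$ is concentrated on the elements labeled $f_G(a)$;
- $\nu_a(V)\le\nu_{a'}(V)$ whenever $a\le a'$ and $V\subseteq H$ is closed upwards.

We write $G\le_s H$ if such a family exists.

Point masses show that $G\le_h H$ implies $G\le_s H$. A *table* for $(G,H)$ consists of a number $\kappa\ge1$, maps $e_a:\bar\kappa\to H$ for $a\in G$, and permutations $\sigma_{a,a'}$ of $\bar\kappa$ for $a<a'$, such that for all $\rho<\kappa$
$$f_H(e_a(\rho))=f_G(a),\qquad e_a(\rho)\le e_{a'}(\sigma_{a,a'}(\rho)).$$
The permutations need not respect composition.

**Proposition 2.** *Let $G,H$ be $k$-lattices.*

1. *$G\le_s H$ iff there is a table for $(G,H)$.*
2. *If $P\le_h G\le_s H$ and the undirected Hasse diagram of the $k$-poset $P$ has no cycles, then $P\le_h H$.*
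3. *If $G\le_s H$ and the sets $f_H^{-1}(i)$ are all closed under joins, or all closed under meets, then $G\le_h H$.*

*Proof.* (1) This is the usual coupling argument. Given a table, let $\nu_a$ be the law of $e_a(\rho)$ for uniform $\rho$. Conversely, Definition 1 is a linear system with integer coefficients, so we may take a rational solution with a common denominator $\kappa$. Choose $e_a$ with law $\nu_a$. For $a<a'$, connect $\rho$ to $\rho'$ if $e_a(\rho)\le e_{a'}(\rho')$. The inequalities in Definition 1 give Hall's condition, and a perfect matching gives $\sigma_{a,a'}$.

(2) Let $\varphi$ witness $P\le_hG$. Choose $\rho_v$ at one vertex of each component of the diagram. Propagate it along the edges by the permutations or their inverses, using the identity on edges that $\varphi$ contracts. Then $v\mapsto e_{\varphi(v)}(\rho_v)$ works.

(3) Send $a$ to the join, respectively the meet, of all $e_a(\rho)$. ∎

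A stochastically monotone family need not be a mixture of monotone maps [2]. We need a stronger failure, with lattices and only three labels.

**Proposition 3.** *There are $3$-lattices $G,H$ with $G\le_s H$ and $G\not\le_h H$.*

*Proof.* Let $G$ consist of $\bot<s<l,r<t<\top$, with $l,r$ incomparable. Label $s,t$ by $0$, label $\bot,l,\top$ by $1$, and label $r$ by $2$.

Let $H$ consist of a bottom $\bot$, a top $\top$, and elements $m,s_i,t_j,w_{ij}$ for $i,j<2$, where
$$s_i<m<t_j,\qquad s_i<w_{ij}<t_j.$$
Label $m,s_i,t_j$ by $0$, label $\bot,\top,w_{00},w_{11}$ by $1$, and label $w_{01},w_{10}$ by $2$. We have $s_0\vee s_1=m$. Every other incomparable pair contains some $w_{ij}$ or $t_j$, so its upper bounds lie in the chain $\{t_j,\top\}$. Thus $H$ is a lattice.

A table with $\kappa=2$ is given by constant $e_\bot,e_\top$ and
$$e_s(i)=s_i,\quad e_l(i)=w_{ii},\quad e_r(i)=w_{i,1-i},\quad e_t(i)=t_i.$$
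Here $\sigma_{r,t}$ is the transposition, and the other permutations are identities.

Suppose that $G\le_hH$. Neighbors in the five-element chains of $G$ have different labels, and $H$ has no longer chains. Hence $s$ goes to some $s_i$, $t$ goes to some $t_j$, and $l,r$ go into $\{m,w_{ij}\}$. But this set does not carry both labels $1$ and $2$. ∎

## 3 Refinements of the polynomial hierarchy

Here we recall the two hierarchies and check some closure properties.

**Definition 2** [11]. For a $k$-lattice $G$, the class $\mathrm{NP}(G)$ consists of the $k$-partitions $f_G\circ a$, where $a:\{0,1\}^*\to G$ and $\{x\mid a(x)\ge g\}\in\mathrm{NP}$ for all $g\in G$.

The order of $G$ is reversed in [11], which affects neither $\le_h$ nor $\le_s$. The Embedding Conjecture states that if PH is infinite, then $\mathrm{NP}(G)\subseteq\mathrm{NP}(H)$ iff $G\le_hH$.

We say that a set $W$ *is in a class $\mathcal C$ on $X$* if it agrees on $X$ with some member of $\mathcal C$. The class $\mathrm{Bisep}(\mathcal A,\mathcal B_0,\mathcal B_1,\mathcal C)$ consists of the sets $W$ for which there are $U_0,U_1\in\mathcal A$ such that $W$ is in $\mathcal B_i$ on $U_i$ and in $\mathcal C$ outside $U_0\cup U_1$. The sets $U_0,U_1$ may overlap.

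Every nonzero $\alpha<\varepsilon_0$ is uniquely of the form $\beta+\omega^\gamma$ with $\beta=\omega^\gamma\cdot\beta_1$ for some $\beta_1$, and then $\beta,\gamma<\alpha$. We always use this decomposition.

**Definition 3** [16, 18]. Let $\mathcal L_n=\Sigma^p_{n+1}$. Put $\mathcal S^n_0=\{\emptyset\}$, put $\mathcal S^n_{\omega^\gamma}=\mathcal S^{n+1}_\gamma$ for $\gamma>0$, and in all other cases put
$$\mathcal S^n_{\beta+\omega^\gamma}=\mathrm{Bisep}(\mathcal L_n,\mathcal S^n_\beta,\text{co-}\mathcal S^n_\beta,\mathcal S^{n+1}_\gamma).\tag{1}$$
The *FH over PH* is the sequence $\{\mathcal S^0_\alpha\}_{\alpha<\varepsilon_0}$. It *does not collapse* if none of its levels is closed under complement.

The finite levels form the Boolean hierarchy. With $\omega_0=1$ and $\omega_{m+1}=\omega^{\omega_m}$ we have $\mathcal S^0_{\omega_m}=\Sigma^p_{m+1}$. Replacing $\mathcal L_n$ by $\mathbf L_n=\Sigma^p_{n+1}/\mathrm{poly}$ gives classes $\mathbf S^n_\alpha\supseteq\mathcal S^n_\alpha$. The next proposition holds for them as well.

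**Proposition 4.**

1. *If $\alpha=\beta+\omega^\gamma$ falls under (1), then $\mathcal S^n_\beta\cup\text{co-}\mathcal S^n_\beta\subseteq\mathcal S^n_\alpha$ and*
$$\text{co-}\mathcal S^n_\alpha=\mathrm{Bisep}(\mathcal L_n,\mathcal S^n_\beta,\text{co-}\mathcal S^n_\beta,\text{co-}\mathcal S^{n+1}_\gamma).$$
2. *If $A,B\in\mathcal S^n_\alpha$ and $D\in\mathcal L_n\cap\text{co-}\mathcal L_n$, then $(A\cap D)\cup(B\setminus D)\in\mathcal S^n_\alpha$.*
3. *For limit $\alpha$, both $\mathcal S^n_\alpha$ and $\text{co-}\mathcal S^n_\alpha$ are closed under intersection with sets $D\in\mathcal L_{n+1}\cap\text{co-}\mathcal L_{n+1}$.*

*Proof.* (1) For the inclusion, let one $U_i$ be empty and the other contain all strings. For the equality, interchange $U_0$ and $U_1$.

(2) Use induction on $\alpha$, for all $n$ at once. In the Bisep case, glue along $D$ the corresponding sets of the two representations.

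(3) Let $\alpha=\beta+\omega^\gamma$, so $\gamma>0$. By item 1 and induction on $\gamma$, the class $\mathcal S^{n+1}_\gamma$ contains both constant sets. By item 2, this class and its dual are closed under intersection with $D$. This settles the case $\beta=0$. Otherwise $\beta$ is a limit. Keep $U_0,U_1$ and intersect the other three sets with $D$, using induction for $\beta$. ∎

## 4 Non-collapse property

In this section we find a substitute for the recursion theorem and apply it to both hierarchies. All proofs relativize.

### 4.1 Hard ensembles

Let $\Lambda\subseteq\omega$ be infinite. An *ensemble* $\mu=\{\mu_\ell\}_{\ell\in\Lambda}$ consists of distributions on $\{0,1\}^{q(\ell)}$, for some nonconstant polynomial $q$. Products of ensembles are formed by concatenating independent samples. The components of such a tuple are computable in polynomial time. Strings of other lengths play no role and will be ignored. A set $X$ is *$\mu$-large* if $\limsup_{\ell\in\Lambda}\mu_\ell(X)>0$.

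**Proposition 5.** *Suppose that $\Sigma^p_m\not\subseteq\Pi^p_m/\mathrm{poly}$. Then there is an infinite $\Lambda$ such that, for each $1\le j\le m$, there are a set $K_j\in\Sigma^p_j$ and ensembles $\mu^0_j,\mu^1_j$ with the same string lengths and the following properties. The ensemble $\mu^0_j$ is supported outside $K_j$, the ensemble $\mu^1_j$ is supported in $K_j$, and*
$$(\mu^0_j\times\lambda)_\ell(X)\le(\mu^1_j\times\lambda)_\ell(X)+o(1)$$
*for all ensembles $\lambda$ and all $X\in\Sigma^p_j/\mathrm{poly}$.*

*Proof.* Take a set $D\notin\Pi^p_m/\mathrm{poly}$ defined by a polynomial-time predicate preceded by $\exists y_m\forall y_{m-1}\cdots y_1$. Consider the tuples $(x,y_m,\dots,y_{j+1})$ that satisfy the subformula with the last $j$ quantifiers. Let $K_j$ be this set if the subformula starts with $\exists$, and its complement otherwise. Let $s_j(\ell)$ be the least size of a $\Sigma_j$-circuit for the complement of $K_j$ on the tuples with $|x|=\ell$.

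As $K_m=D$, the function $s_m$ is superpolynomial along some infinite $\Lambda$. For $j<m$, a circuit of size $s_j(\ell)$ lets us replace the last $j$ blocks by blocks of the dual kinds. Two adjacent blocks then merge, so $D$ has a $\Sigma_{m-1}$-circuit, and its complement has a $\Sigma_m$-circuit, of size $\mathrm{poly}(\ell,s_j(\ell))$. Therefore every $s_j$ is superpolynomial along the same $\Lambda$. Choose a superpolynomial $t=t(\ell)$ with $t=s_j^{o(1)}$ along $\Lambda$ for all $j$.

Fix $j$ and a large $\ell\in\Lambda$, and consider only tuples with $|x|=\ell$. We claim that some distribution on the pairs $z\notin K_j$, $z'\in K_j$ satisfies
$$\mathbb E[X(z)-X(z')]\le1/t$$
for every $\Sigma_j$-circuit $X$ of size at most $t$.

Otherwise the minimax theorem gives a distribution on these circuits with $\mathbb E X(z)-\mathbb E X(z')>1/t$ for all such pairs. By Hoeffding's inequality, some sample of $\mathrm{poly}(t)$ circuits approximates all these expectations within $1/(2t)$. Every $z\notin K_j$ is then accepted by more members of the sample than every $z'\in K_j$. A threshold of the sample defines the complement of $K_j$, so $s_j\le\mathrm{poly}(t)$, a contradiction.

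Let $\mu^0_j,\mu^1_j$ be the marginals. For large $\ell$, all sections of a given $X\in\Sigma^p_j/\mathrm{poly}$ have circuits of size at most $t$. It remains to average over $\lambda$. ∎

We use large sets through three rules. The first two are immediate from the definition, and the third is Proposition 5.

- **(a)** If a finite union is large, then so is one of its members.
- **(b)** If $X$ is $(\mu\times\lambda)$-large, then one can fix strings in the supports of the $\lambda_\ell$ so that the resulting section of $X$ is $\mu$-large. Taking such sections preserves all boldface classes.
- **(c)** If $X\in\Sigma^p_j/\mathrm{poly}$ is $(\mu^0_j\times\lambda)$-large, then it is $(\mu^1_j\times\lambda)$-large.

The following fixed point property makes the analogy with the recursion theorem explicit.

**Proposition 6.** *Under the hypothesis of Proposition 5, let $A_i\in\Sigma^p_{j_i}/\mathrm{poly}$ for $i<q$, where $1\le j_i\le m$. Then there is a tuple $z=(z_0,\dots,z_{q-1})$ such that $z\in A_i$ iff $z_i\in K_{j_i}$, for every $i$.*

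*Proof.* For $J\subseteq\bar q$, let $\mu_J$ be the product whose $i$-th factor is $\mu^1_{j_i}$ if $i\in J$ and $\mu^0_{j_i}$ otherwise. By induction on $j\le m$ we find $J_j\subseteq\{i\mid j_i\le j\}$ such that
$$X_j=\{z\mid z\in A_i\leftrightarrow i\in J_j\text{ whenever }j_i\le j\}$$
is $\mu_{J_j}$-large. Start with $J_0=\emptyset$.

Given $J_{j-1}$, add indices with $j_i=j$ to obtain a maximal $J$ for which $Y_J=X_{j-1}\cap\bigcap_{i\in J}A_i$ is $\mu_J$-large. Put $J_j=J$. If $X_j$ were not large, then by (a) some $Y_{J\cup\{i\}}$ with $i\notin J$ and $j_i=j$ would be $\mu_J$-large. This set is in $\Sigma^p_j/\mathrm{poly}$, so (c) contradicts maximality. Any point of $X_m$ in the support of $\mu_{J_m}$ is as required. ∎

**Corollary 1.** *Let $t$ be a Boolean function and let $1\le j_0,\dots,j_{q-1}\le m$. If the class $\{t(A_0,\dots,A_{q-1})\mid A_i\in\Sigma^p_{j_i}\}$ is closed under complement, then $\Sigma^p_m\subseteq\Pi^p_m/\mathrm{poly}$.*

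*Proof.* Otherwise consider $W(z)=t(K_{j_0}(z_0),\dots,K_{j_{q-1}}(z_{q-1}))$. This set is in the class. By Proposition 6 it agrees at some point with every member of the class, so its complement is not in the class. ∎

### 4.2 Main results

We begin with the positive half of our result on the Embedding Conjecture.

**Theorem 1.** *Suppose that $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. Then $\mathrm{NP}(G)\subseteq\mathrm{NP}(H)$ implies $G\le_sH$, for all $k$-lattices $G,H$.*

*Proof.* Apply Proposition 5 with $m=1$. For a tuple $z=(z_g)_{g\in G}$, put $w(z)=\bigvee\{g\mid z_g\in K_1\}$. Then $f_G\circ w\in\mathrm{NP}(G)$. Hence $f_G\circ w=f_H\circ b$ for some $b$ as in Definition 2.

For $a\in G$, let $\mu_a$ draw $z_g$ from $\mu^1_1$ if $g\le a$ and from $\mu^0_1$ otherwise, independently. Then $w(z)=a$ on the support of $\mu_a$. Pass to a subsequence of $\Lambda$ along which the law of $b(z)$ under each $\mu_a$ converges, say to $\nu_a$. This law is concentrated on the label $f_G(a)$.

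If $V\subseteq H$ is closed upwards, then $b^{-1}(V)\in\mathrm{NP}$. For $a\le a'$, we obtain $\mu_{a'}$ from $\mu_a$ by changing some factors from $\mu^0_1$ to $\mu^1_1$. Proposition 5 therefore gives $\nu_a(V)\le\nu_{a'}(V)$. ∎

With Proposition 2 and Yap's theorem we obtain the following.

**Corollary 2.** *The Embedding Conjecture holds for $(G,H)$ whenever $G\not\le_sH$. In particular, it holds if some $k$-poset with acyclic undirected Hasse diagram maps into $G$ but not into $H$. It holds for all $G$ if the sets $f_H^{-1}(i)$ are all closed under joins, or all closed under meets.*

For the FH the same rules give a complete answer.

**Theorem 2.** *If $m\ge1$, $\alpha<\omega_m$, and $\mathcal S^0_\alpha$ is closed under complement, then $\Sigma^p_m\subseteq\Pi^p_m/\mathrm{poly}$. Hence the FH over PH collapses iff PH collapses.*

*Proof.* The second assertion follows from the first, Yap's theorem, and the equality $\mathcal S^0_{\omega_m}=\Sigma^p_{m+1}$.

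Assume that $\Sigma^p_m\not\subseteq\Pi^p_m/\mathrm{poly}$. Call $(W,\mu)$ an *$(n,\alpha)$-witness* if $W\in\mathcal S^n_\alpha$ and $W$ is not in co-$\mathbf S^n_\alpha$ on any $\mu$-large set from $\mathbf L_n$. We construct witnesses for all $n\le m$ and $\alpha<\omega_{m-n}$ by induction on $\alpha$.

For $\alpha=0$, take $W=\emptyset$ and any ensemble. Now let $\alpha=\beta+\omega^\gamma$, so that $n<m$ and $\gamma<\omega_{m-n-1}$. Let $(B,\mu_B)$ be an $(n,\beta)$-witness and $(C,\mu_C)$ an $(n+1,\gamma)$-witness. Write $K,\mu^0,\mu^1$ for $K_{n+1},\mu^0_{n+1},\mu^1_{n+1}$.

*Case 1: $\beta=0<\gamma$.* The pair $(C,\mu_C)$ works because $\mathbf L_n\subseteq\mathbf L_{n+1}$.

*Case 2: $\beta$ is a limit.* Put $\mu=\mu^0\times\mu^0\times\mu_B\times\mu_C$ and
$$W(z_0,z_1,x,y)=\begin{cases}C(y)&\text{if }z_0,z_1\notin K,\\ B(x)&\text{if }z_0\in K,\ z_1\notin K,\\ 1-B(x)&\text{if }z_0\notin K,\ z_1\in K,\\ 0&\text{if }z_0,z_1\in K.\end{cases}$$
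By Proposition 4(3), the sets $U_i=\{z_i\in K\}$ show that $W\in\mathcal S^n_\alpha$.

Suppose that $W$ is in co-$\mathbf S^n_\alpha$ on a large $X\in\mathbf L_n$, and let $V_0,V_1\in\mathbf L_n$ be the sets given by Proposition 4(1). By (a), one of the following three sets is large. This step corresponds to the dichotomy in [19, Section 5.1].

- The set $X\setminus(V_0\cup V_1)\in\mathbf L_{n+1}$. Fixing $z_0,z_1,x$ by (b), we find that $C$ is in co-$\mathbf S^{n+1}_\gamma$ on a $\mu_C$-large $\mathbf L_{n+1}$-set.
- The set $X\cap V_1$. By (c) it remains large when $z_0$ is drawn from $\mu^1$. Fixing $z_0,z_1,y$, we find that $B$ is in co-$\mathbf S^n_\beta$ on a $\mu_B$-large $\mathbf L_n$-set.
- The set $X\cap V_0$. Drawing $z_1$ from $\mu^1$ instead, we find that $1-B$ is in $\mathbf S^n_\beta$ on a $\mu_B$-large $\mathbf L_n$-set.

Each alternative contradicts the choice of $B$ or $C$.

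*Case 3: $\gamma=0$ and $\beta$ is zero or a successor.* Put $\mu=\mu^0\times\mu_B$ and $W=\{(z,x)\mid z\in K,\ x\notin B\}$. The sets $U_0=\emptyset$ and $U_1=\{z\in K\}$ show that $W\in\mathcal S^n_\alpha$. Note that $W=0$ on the support of $\mu$.

Suppose that $W$ is in co-$\mathbf S^n_{\delta+1}$ on a large $X\in\mathbf L_n$, for some $\delta$, with sets $V_0,V_1$ as above. Then $W=1$ on $X\setminus(V_0\cup V_1)$, so this set is not large. By (a), $W$ is in $\mathbf S^n_\delta$ or in co-$\mathbf S^n_\delta$ on a large $\mathbf L_n$-set.

If $(W,\mu)$ is not a witness, apply this observation with $\delta=\beta$. In the second alternative $\beta\ne0$, so we can apply it again with $\delta+1=\beta$ and use Proposition 4(1). Either way, $W$ is in $\mathbf S^n_\beta$ on a large $\mathbf L_n$-set. By (c) and (b), $1-B$ is in $\mathbf S^n_\beta$ on a $\mu_B$-large $\mathbf L_n$-set, a contradiction. ∎

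## 5 The Embedding Conjecture relative to an oracle

In this section we show that Theorem 1 is optimal for relativizable arguments. Given NP questions whose answers determine $a\in G$, our oracle will supply witnesses for an element $e_a(\rho)\in H$. The questions may themselves refer to such witnesses. The depth of this nesting grows with the exponent of the running time, so we cannot afford to lose a level of PH for each layer. We show that, on a suitable family of oracles, all the layers together are computed by shallow decision trees.

The translation between PH and circuits is due to [3], and the combination of coding with diagonalization follows [9]. Sensitivity bounds were used to analyze recursively coded oracles in [1]. The main new step is Fact 4.

### 5.1 Networks

Here we describe the finite part of the oracle that is built at one stage. Fix a number $r$ and a polynomial $p=p(n)$. A *network* with parameter $n$ has at most $2^p$ *nodes*, divided into levels $0,\dots,r$. The nodes of level $0$ are called *sources*. They form a set $U$ with $|U|\ge2^n$.

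Each node $x$ has lattices $G_x,H_x$, a table for them, and a number $m_x\ge n$. The numbers $|G_x|,|H_x|,\kappa,m_x$ are at most $p$. For a source, both lattices are $\{0<1\}$, $\kappa=1$, and $e_a(0)=a$.

The *bits* of $x$ are the triples $(x,c,y)$ with $c\in H_x$ and $y\in\mathbb Z/2^{m_x}$. A *seed* of $x$ is a tuple $R_x=(\rho,(y_c)_{c\in H_x})$ with $\rho<\kappa$ and $y_c\in\mathbb Z/2^{m_x}$. Given a seed and an *input* $a\in G_x$, the bit $(x,c,y)$ has value $1$ iff
$$c\le e_a(\rho)\quad\text{and}\quad y=y_c.$$

A *query of level $j$*, where $1\le j\le r+1$, is a DNF of width at most $p$ in the bits of nodes of levels below $j$. Negative literals are allowed. There are at most $2^{3p}$ bits, so a query has $2^{\mathrm{poly}(n)}$ distinct terms. Each node $x$ of level $j\ge1$ has queries $F_{x,g}$ of level $j$, one for each $g\in G_x$.

Let $\Omega$ be the set of all families $R=(R_x)$ of seeds, with the uniform distribution. A *state* is a pair $(Z,R)$ with $Z\subseteq U$ and $R\in\Omega$. It determines all inputs $a_x(Z,R)$, all bits, and all values $F(Z,R)$ of queries, level by level. A source has input $0$ if it lies in $Z$ and input $1$ otherwise. Any other node has input
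$$a_x(Z,R)=\bigvee\{g\mid F_{x,g}(Z,R)=1\}.$$

For $0\le\theta<2^n$ and $a,a'\in G_x$, we define a permutation $\tau^\theta_{a,a'}$ of the seeds of $x$. It is the identity unless $a<a'$. If $a<a'$, it adds $\theta$ to each $y_c$ with $c\not\le e_a(\rho)$, and then replaces $\rho$ by $\sigma_{a,a'}(\rho)$.

For $Z,Z'\subseteq U$, the *transport* $T^\theta_{Z,Z'}$ sends $R$ to the family $R'$ defined by
$$R'_x=\tau^\theta_{a,a'}(R_x),\qquad a=a_x(Z,R),\quad a'=a_x(Z',R').\tag{2}$$

**Fact 1.** *The transport $T^\theta_{Z,Z'}$ is a well-defined permutation of $\Omega$, and $T^\theta_{Z,Z}$ is the identity.*

*Proof.* The inputs in (2) depend only on seeds of lower levels. So (2) determines $R'$ from $R$, and $R$ from $R'$, level by level. If $Z=Z'$, induction on the level gives $a=a'$ and $R'_x=R_x$. ∎

**Fact 2.** *If $Z'\subseteq Z$ and $F(Z,R)=1$, then $F(Z',T^\theta_{Z,Z'}R)=1$ for all but polynomially many $\theta$. The polynomial depends only on $p$ and $r$.*

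*Proof.* We use induction on the level of $F$. Fix a term of $F$ that is true in $(Z,R)$, and a bit $(x,c,y)$ occurring in it. Let $a,a'$ be as in (2). If $x$ is a source, then $a\le a'$. Otherwise the induction hypothesis for the queries $F_{x,g}$ gives $a\le a'$ for all but polynomially many $\theta$.

If $a=a'$, the bit is unchanged. Let $a<a'$. If $c\le e_a(\rho)$, then $c\le e_{a'}(\sigma_{a,a'}(\rho))$ and $y_c$ is kept, so the bit is again unchanged. If $c\not\le e_a(\rho)$, the bit was $0$, and it can become $1$ only for the at most one $\theta$ with $y=y_c+\theta$. Now sum over the at most $p$ bits of the term. ∎

### 5.2 Stability of networks

Here we prove that adding a random source to $Z$ rarely changes a query. For the induction we must allow several transports before the query is evaluated.

A *set term* is a map $E$ on the subsets $I\subseteq U$ of the form $E(I)=Y$ or $E(I)=Y\cup I$, with $Y\subseteq U$ fixed. A *scheme of length $\ell$* is a family of permutations $P_I$ given by a fixed composition of $\ell$ factors $(T^\theta_{E(I),E'(I)})^{\pm1}$. Each factor has its own $\theta$ and its own set terms. A *probe* is a function
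$$\psi(I,R)=F(E(I),P_IR).$$
Its level is that of $F$, and its length is that of $P$. For fixed $Y$, the function $\psi(Y\cup I,R)$ is a probe of the same level and length.

From now on $n$ is large. All bounds are uniform over networks and over probes of bounded length. A property holds for *almost all* $R$ if, for every polynomial $t'$, it fails with probability at most $2^{-t'}$ for large $n$. By uniformity, we may require $2^{\mathrm{poly}(n)}$ such properties at once.

**Fact 3.** *For every $\ell$ there are a constant $d$ and a bound $S=2^{\mathrm{poly}(n)}$ with the following property. For every probe $\psi$ of length at most $\ell$, every $R$, and every sequence $u_1,\dots,u_L$ of sources, the function*
$$\eta\mapsto\psi(\{u_i\mid\eta_i=1\},R)$$
*on $\{0,1\}^L$ has a circuit of depth $d$ and size $S$. Neither bound depends on $L$.*

*Proof.* One OR gate for each source computes its membership in $I$. Then evaluate the factors of the scheme in turn, each level by level according to (2), and evaluate the final state. Every query is a DNF in bits already computed. The input, the new seed, and each bit of a node are functions of polynomially many values already computed, so they have DNFs of size $2^{\mathrm{poly}(n)}$. The number of rounds is $O((\ell+1)(r+1))$. ∎

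**Fact 4.** *For every $\ell$, every polynomial $t$, and every probe $\psi$ of length at most $\ell$, almost all $R$ satisfy*
$$\Pr_{u\in U}[\psi(\{u\},R)<\psi(\emptyset,R)]\le1/t,\tag{3}$$
$$\Pr_{u\in U}[\psi(\{u\},R)>\psi(\emptyset,R)]\le1/t.\tag{4}$$

Before the proof, note that either inequality can be iterated. Apply (3), with $t^2$ in place of $t$, to all probes $\psi(Y\cup I,R)$ with $|Y|\le2t$, and add sources one at a time. For almost all $R$, all $Y$ with $|Y|\le t$, and all $s\le t$, this gives
$$\Pr_{v_1,\dots,v_s}[\psi(Y\cup\{v_1,\dots,v_s\},R)<\psi(Y,R)]\le1/t,\tag{5}$$
where the $v_i$ are independent and uniform. In the same way, (4) gives (5) with $>$ in place of $<$.

*Proof.* We use induction on the level $j$, for all lengths at once. Let $\psi(I,R)=F(E(I),P_IR)$.

*Proof of (3).* Consider a node $x$ of level below $j$. By (2), its bits in the state $(E(I),P_IR)$ are determined by $R_x$ and by its inputs in at most $2\ell+1$ states. Each of these states has the form $(E'(I),P'_IR)$, where $P'$ is an initial part of the scheme.

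If $x$ is a source, these inputs are the same for $I=\emptyset$ and $I=\{u\}$ unless $u=x$. Otherwise they are determined by at most $(2\ell+1)p$ probes of lower level. By induction, for almost all $R$ and every such $x$, the bits of $x$ change with probability at most $1/(pt)$ over $u$.

If $\psi(\emptyset,R)=0$, then (3) is trivial. Otherwise fix a true term. It involves at most $p$ nodes, so it stays true with probability at least $1-1/t$. This proves (3), and hence (5), for probes of level $j$ and any fixed length.

*Proof of (4).* Since $P_\emptyset$ permutes $\Omega$, we may replace $P_I$ by $P_IP_\emptyset^{-1}$ and assume that $P_\emptyset$ is the identity. Put
$$\Phi(R)=F(E(\emptyset),R)=\psi(\emptyset,R),\qquad Q_I=T^\theta_{E(I),E(\emptyset)}P_I.$$
Then $Q_\emptyset$ is the identity. By Fact 2, if $\psi(\{u\},R)=1$, then $\Phi(Q_{\{u\}}R)=1$ for at least half of the $\theta$. So every $R$ violating (4) belongs, for some $\theta$, to
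$$\mathcal B=\{R\mid\Phi(R)=0\text{ and }\Pr_u[\Phi(Q_{\{u\}}R)=1]\ge1/(2t)\}.$$
There are only $2^n$ values of $\theta$. It therefore suffices to fix $\theta$ and a polynomial $t'$ and to prove that $\Pr[\mathcal B]\le2^{-t'}$.

Let $d,S$ be the bounds of Fact 3 for the probe $\Phi(Q_I^{-1}R)$. Choose a polynomial $q$ with $32tS2^{-q}\le2^{-t'-1}$, and put $L=16t\cdot8q(20q)^d$. For each $u\in U$, the function
$$\psi_u(I,R)=\Phi(Q_I^{-1}Q_{I\cup\{u\}}R)$$
is a probe of level $j$, and $\psi_u(\emptyset,R)=\Phi(Q_{\{u\}}R)$. By (5), almost all $R$ have the following property:

$(*)$ For every $u$ with $\Phi(Q_{\{u\}}R)=1$ and every $s\le L$, we have $\psi_u(\{v_1,\dots,v_s\},R)=1$ with probability at least $1/2$.

Let $\mathcal B'$ consist of the $R\in\mathcal B$ that satisfy $(*)$. It remains to show that $\Pr[\mathcal B']\le2^{-t'-1}$.

Choose $R\in\Omega$, sources $u_1,\dots,u_L$, and $\xi\in\{0,1\}^L$ independently and uniformly. Put
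$$I(\eta)=\{u_i\mid\eta_i=1\},\qquad R^*=Q_{I(\xi)}R,\qquad g(\eta)=\Phi(Q_{I(\eta)}^{-1}R^*).$$
Let $\mathcal E$ be the event that $g$ has sensitivity at least $L/(16t)$ at $\xi$. We estimate its probability in two ways.

For any fixed $u_1,\dots,u_L$ and $\xi$, the family $R^*$ is uniform by Fact 1. Thus $\xi$ is independent of $(u_1,\dots,u_L,R^*)$, which determines $g$. By Fact 3 and Proposition 1(2),
$$\Pr[\mathcal E]\le2S2^{-q}.$$

Now fix $R\in\mathcal B'$ instead. Then $g(\xi)=\Phi(R)=0$. Let $\xi^i$ be $\xi$ with coordinate $i$ flipped. If $\xi_i=1$, then $I(\xi)=I(\xi^i)\cup\{u_i\}$, and therefore
$$g(\xi^i)=\psi_{u_i}(I(\xi^i),R).$$
With probability at least $1/(4t)$ we have both $\xi_i=1$ and $\Phi(Q_{\{u_i\}}R)=1$. Given such $\xi$ and $u_i$, the other sources are still independent and uniform, so $(*)$ gives $g(\xi^i)=1$ with probability at least $1/2$. The expected sensitivity is thus at least $L/(8t)$. As the sensitivity never exceeds $L$, the event $\mathcal E$ has conditional probability at least $1/(16t)$.

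Comparing the two estimates, we get $\Pr[\mathcal B']\le32tS2^{-q}\le2^{-t'-1}$. ∎

**Fact 5.** *There is a polynomial $q^*$, depending only on $p$ and $r$, such that the following holds for every polynomial $N$ and all large $n$. Let $U$ be divided into $N$ blocks of equal size. Then there are $R\in\Omega$ and sources $u_0,\dots,u_{N-1}$, with $u_i$ in block $i$, such that every bit in the state*
$$(Z_\alpha,R),\qquad Z_\alpha=\{u_i\mid\alpha_i=0\},$$
*has a decision tree of depth at most $q^*$ as a function of $\alpha\in\{0,1\}^N$.*

*Proof.* The value $\chi(I,R)$ of a bit in the state $(I,R)$ is a probe of length $0$. Take $d,S$ from Fact 3, and choose a polynomial $q$ with $2^{3p}S2^{-q}\le1/100$. These choices do not involve $N$. Put $\pi=(20q)^{-d}$ and $L=10N^2/\pi$.

By both versions of (5), we can fix $R$ with the following property. For every bit $\chi$ and every $Y$ with $|Y|\le N$, adding at most $L$ independent uniform sources to $Y$ changes $\chi(Y,R)$ with probability at most $1/10$.

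Choose independent uniform sources $v_1,\dots,v_L$ and a $\pi$-random restriction of $\{0,1\}^L$. Let $J$ be its set of free variables. By Proposition 1(1), with probability at least $0.99$ all the functions $\eta\mapsto\chi(\{v_i\mid\eta_i=1\},R)$ restrict to decision trees of depth at most $q$. Call this event *success*.

By Markov's inequality, with probability at least $0.9$ over $J$ and $(v_i)_{i\in J}$, the conditional probability of success is at least $0.9$. Also, $(v_i)_{i\in J}$ misses some block with probability at most $Ne^{-10N}$. Fix $J$ and $(v_i)_{i\in J}$ so that every block is met and success has conditional probability at least $0.9$. Choose $u_0,\dots,u_{N-1}$ among these sources.

Let $V$ be the random set of the sources $v_i$, $i\notin J$, whose variables are set to $1$. On success, the function $\alpha\mapsto\chi(Z_\alpha\cup V,R)$ has a decision tree of depth at most $q$. For each fixed $\alpha$, its value equals $\chi(Z_\alpha,R)$ with probability at least $0.9$, by the choice of $R$. Hence the total function $\alpha\mapsto\chi(Z_\alpha,R)$ has a randomized decision tree of depth $q$ and error at most $1/5$. Proposition 1(4) gives $q^*=O(q^3)$. ∎

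### 5.3 Main results

We now assemble the oracle from a sequence of networks.

**Theorem 3.** *There is an oracle $A$ such that $\mathrm{PH}^A$ is infinite and, for all $k$ and all $k$-lattices $G,H$,*
$$\mathrm{NP}^A(G)\subseteq\mathrm{NP}^A(H)\iff G\le_sH.$$

*Proof.* If $\mathrm{PH}^A$ is infinite, the implication from left to right follows from the relativizations of Theorem 1 and Yap's theorem. We ensure the converse by coding, and make $\mathrm{PH}^A$ infinite by diagonalization.

*Coding.* A *request* is a string $x$ that describes labeled lattices $G_x,H_x$, a table for them, and nondeterministic oracle circuits $C_g$ without inputs, one for each $g\in G_x$. The description is explicit, so $|G_x|$, $|H_x|$, $\kappa$, and the number and lengths of oracle calls are at most $|x|$. The *size* of this request is $|x|$, and we put $m_x=|x|^2$.

A *source of size $n$* is a pair $x=(i,v)$ of $n$-bit strings, with $m_x=n$ and $H_x=\{0<1\}$.

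For every request or source $x$, every $c\in H_x$, and every $y<2^{m_x}$, reserve a separate string $\langle x,c,y\rangle$. It has length greater than $m_x$ and is computable in polynomial time. The oracle will contain only reserved strings.

For a request $x$, let $a^A(x)=\bigvee\{g\mid C_g^A\text{ accepts}\}$. This value depends only on the strings of those $x'$ with $m_{x'}<|x|$. Say that $A$ is *correct at $x$* if there is $b\in H_x$, with the same label as $a^A(x)$, such that for all $c\in H_x$
$$c\le b\iff\exists y\ \langle x,c,y\rangle\in A.$$

Suppose that $A$ is correct at all requests and that $G\le_sH$. Let $f_G\circ a\in\mathrm{NP}^A(G)$, and fix a table by Proposition 2(1). From a string $z$ we can compute in polynomial time a request whose circuit $C_g$ accepts iff $a(z)\ge g$. Let $b(z)$ be the element given by correctness at this request. Then $f_H\circ b=f_G\circ a$, and all the sets $\{z\mid b(z)\ge c\}$ are in $\mathrm{NP}^A$. Thus $\mathrm{NP}^A(G)\subseteq\mathrm{NP}^A(H)$.

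*Test languages.* For each $D$, let $\mathrm{Test}_D^A$ consist of the pairs $(0^n,w)$, with $w$ in binary and $w^D\le2^n$, such that $\mathrm{Sip}_{D,w}$ is true when its $i$-th variable is given the value
$$\forall v\in\{0,1\}^n\ \exists y<2^n\ \ \langle(i,v),1,y\rangle\in A.\tag{6}$$
Clearly $\mathrm{Test}_D^A\in\mathrm{PH}^A$. For each $d$, take $D$ and $\epsilon$ from Proposition 1(3) for depth $d+2$. We devote one stage to each definition $M$ of a $\Sigma^p_d$-set, consisting of $d$ quantifier blocks and a polynomial-time oracle predicate. The stage ensures that $M^A$ does not define $\mathrm{Test}_D^A$.

*One stage.* At the start, the strings of all requests and sources of size below some $n_0$ have been decided, and $A$ is correct at these requests.

Choose $r\ge1$ so that, for large $n$ and all $w\le2^n$, the oracle calls of $M$ on $(0^n,w)$ are shorter than $n_1=n^{2^r}$. Put $p=n_1^2$, and let $q^*$ be given by Fact 5. Suppose that the answers to all these calls are computed by decision trees of depth $q^*$ in some variables $\alpha$. Then the predicate of $M$ is a decision tree of polynomial depth in $\alpha$, and hence a DNF. So the value of $M$ on $(0^n,w)$ has a circuit of depth $d+2$ and size $2^{s}$, for a polynomial $s$ independent of $w$. Choose a polynomial $w=w(n)$ with $w^\epsilon>s$, put $N=w^D$, and fix a sufficiently large $n>n_0$.

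Let $U$ consist of the sources $(i,v)$ of size $n$ with $i<N$, divided into blocks according to $i$. Keep out of $A$ the strings of all other undecided sources of size below $n_1$. Make $A$ correct at the undecided requests of size below $n$, in order of size. For this, take $b=e_a(0)$ with $a=a^A(x)$, and insert one string for each $c\le b$. These requests cannot call the strings of $U$.

For $1\le j\le r$, give level $j$ to the requests with
$$n^{2^{j-1}}\le|x|<n^{2^j}.$$
If such a request calls a string of a request $x'$, then $|x'|^2<|x|$, so $x'$ has lower level or is already decided. After the decided strings are substituted, each circuit $C_g$ becomes a query of level $j$, with one term for each accepting computation. We thus obtain a network whose bits are the reserved strings.

Take $R$ and $u_0,\dots,u_{N-1}$ from Fact 5. Each state $(Z_\alpha,R)$ defines an extension $A_\alpha$ of the oracle. It is correct at all requests of size below $n_1$, with $b=e_a(\rho)$ at the nodes of the network. In $A_\alpha$ the value (6) equals $\alpha_i$, so membership of $(0^n,w)$ in the test language is $\mathrm{Sip}_{D,w}(\alpha)$.

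On the other hand, the value of $M^{A_\alpha}$ on this input has a circuit of depth $d+2$ and size $2^s<2^{w^\epsilon}$. By Proposition 1(3), the two values differ for some $\alpha$. Adopt this $A_\alpha$ and replace $n_0$ by $n_1$. Later stages affect neither value, and they preserve the correctness already achieved.

The resulting oracle is correct at all requests, and $\mathrm{PH}^A\ne\Sigma^{p,A}_d$ for every $d$. ∎

Theorems 1 and 3, Proposition 3, and Yap's theorem give the following result.

**Theorem 4.**

1. *There is an oracle relative to which the Embedding Conjecture is false for every $k\ge3$.*
2. *For $k$-lattices $G,H$, the implication "if $\mathrm{NP}(G)\subseteq\mathrm{NP}(H)$, then PH collapses" holds relative to every oracle iff $G\not\le_sH$.*

Our methods leave the unrelativized conjecture undecided exactly for the pairs with $G\le_sH$ and $G\not\le_hH$. For each such pair, deriving a collapse of PH from the inclusion requires a nonrelativizing argument by Theorem 4, and so does proving the inclusion, by [10]. The lattices of Proposition 3, with six and eleven elements, are a natural first test for such arguments.
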